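\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LN}{\bar{\mathbf L}^{(N)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{A necessary and sufficient criterion for gelation\\ in cluster coagulation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gelation in Norris's cluster coagulation model. Suppose that nearby clusters with masses of order $2^j$ merge at a rate of order $2^ja_j$, where $(a_j)$ is non-decreasing and doubling, and that the kernel satisfies a mild decay condition for very unequal masses. We prove that gelation occurs if and only if $\sum_j a_j^{-1/2}<\infty$, and that it then produces clusters of macroscopic size with probability tending to one. The same criterion governs every weak solution of the Smoluchowski equation with finite mass. In particular, the kernels $(x\wedge y)\log^\alpha(e+x\wedge y)$ and $\sqrt{xy}\,(\log(e+x)\log(e+y))^{\alpha/2}$ gel exactly when $\alpha>2$, which settles the range $1<\alpha\le2$ left open by Fournier. We also find the order of the time needed to build clusters of a given size.
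\end{abstract}

\section{Introduction}

In the Marcus--Lushnikov process, two particles of masses $x$ and $y$ merge at a rate proportional to $\bar K(x,y)$. Large systems of this kind are described by the Smoluchowski equation; see \cite{aldous} for a survey. If $\bar K$ grows fast enough, a positive fraction of the mass reaches arbitrarily large sizes in bounded time. This is \emph{gelation}, and a basic problem is to recognise it from the kernel.

Many sufficient conditions are known. Leyvraz \cite{leyvraz} and Buffet and Pul\'e \cite{bp} treated diagonal kernels, for which only equal masses interact. Jeon \cite{jeon} treated $\bar K\ge(xy)^{\gamma/2}$ with $\gamma>1$ by a probabilistic method (see also \cite{rez}), and Escobedo, Mischler and Perthame \cite{emp} gave an analytic proof. Lauren\c{c}ot \cite{lau} reached logarithmic corrections to $\sqrt{xy}$. Andreis, Iyer and Magnanini \cite{aim} showed that interactions between comparable masses suffice. They work in the \emph{cluster coagulation model} of Norris \cite{norris}, where clusters also carry features such as a position or a shape. If nearby clusters of mass about $2^j$ merge at rate at least $2^ja_j$, their criterion reads $\sum_ja_j^{-1/3}<\infty$. For the classical Smoluchowski equation, Fournier \cite[Theorem 3]{fournier} improved this to an integral condition that corresponds to $\sum_ja_j^{-1/2}<\infty$.

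Much less is known in the opposite direction. The standard test cases are
\begin{equation}\label{eq:test}
(x\wedge y)\log^\alpha(e+x\wedge y)\qquad\text{and}\qquad \sqrt{xy}\,\big(\log(e+x)\log(e+y)\big)^{\alpha/2}.
\end{equation}
They gel for $\alpha>2$ and do not gel for $\alpha\le1$. The range $1<\alpha\le 2$ is stated as undecided in \cite[Section 3]{fournier}. Fournier proves that the threshold is $2$ for one kernel and one initial condition, chosen so that the dynamics are diagonal, while it is $1$ for $(x+y)\log^\alpha(e+x\wedge y)$. So the behaviour of the kernel away from the diagonal matters.

A related question concerns homogeneous kernels of degree one that are dominated by the diagonal. Herrmann, Niethammer and Vel\'azquez \cite{hnv}, following van Dongen and Ernst \cite{vde}, argue formally that in the variable $\log x$ the mass distribution follows the inviscid Burgers equation, and so spreads to $\log x\asymp\sqrt t$. They prove this for the diagonal kernel, and they find oscillations and instabilities for other kernels.

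\subsection{Overview on the contribution}

\begin{enumerate}
\item Theorem~\ref{thm:suff} replaces the exponent $1/3$ in the main theorem of \cite{aim} by $1/2$, in the same generality. With boundedly many spatial cells, it gives clusters of mass of order $N$ with probability tending to one. The exponent $1/2$ and the use of the Cauchy--Schwarz inequality follow \cite{emp,fournier}, and the use of the generator and of partitions follows \cite{jeon,aim}.
\item Our main result, Theorem~\ref{thm:main}, is that this criterion is also \emph{necessary} for a large class of kernels. No moment of the initial data beyond the mass is needed. Theorem~\ref{thm:smol} is the version for the Smoluchowski equation. Corollary~\ref{cor:classical} decides \eqref{eq:test} and establishes the scale $\log x\asymp\sqrt t$.
\item Proposition~\ref{prop:sharp} shows that neither the summability condition nor the power of the off-diagonal decay can be relaxed.
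\end{enumerate}

The converse is the difficult part. One has to exclude a concentrated pulse of mass that travels through the dyadic scales and absorbs everything behind it. Such a pulse would gel as soon as $\sum_j1/a_j<\infty$. We argue at a maximum point of a penalised tail mass, as one does for Hamilton--Jacobi equations \cite{cl}. Since absorption by larger clusters destroys the usual comparison principle, we add a corrector which measures the mass lying just ahead. Following the evolution backwards from the maximum point, we show that clearing the mass at each scale uses up a fixed share of this corrector. Only boundedly many scales can therefore be cleared.

The rest of this section defines the model. Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them.

\subsection{Definition of the process and gelation}

Clusters take values in a measurable space $E$, with a measurable mass function $m:E\to(0,\infty)$. For each $N$, let $K_N(x,y,\dd z)$ be a symmetric finite kernel carried by $\{z:m(z)=m(x)+m(y)\}$, and put $\bar K_N(x,y)=K_N(x,y,E)$. Starting from finitely many clusters, each unordered pair $\{x,y\}$ is replaced by a cluster $z$ at rate $K_N(x,y,\dd z)/N$. We write $\LN_t$ for $1/N$ times the counting measure of the clusters present at time $t$. This is the normalised process of \cite{aim}. Set
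\[
\mu_N=\langle m\one_{m\ge1},\LN_0\rangle,\qquad
\tau_N(\psi,\delta)=\inf\{t\ge0:\langle m\one_{m\ge\psi},\LN_t\rangle\ge\delta\}.
\]

\begin{defn}[\cite{jeon,aim}]
\emph{Stochastic gelation} occurs if $\limsup_N\PP(\tau_N(\psi(N),\delta)\le t)>0$ for some $\delta>0$, some $t<\infty$ and some $\psi(N)\to\infty$. It is \emph{strong} if one can take $\psi(N)$ proportional to $N$.
\end{defn}

For $j\ge0$, the $j$-th \emph{shell} is $E_j=m^{-1}([2^j,2^{j+1}))$. The \emph{level} of a cluster is $\ell(x)=\max\{0,\lfloor\log_2m(x)\rfloor\}$.

\subsection{Examples of cluster coagulation processes}

\begin{example}[Classical kernels]\label{ex:classical}
The choice $E=(0,\infty)$, $m(x)=x$, $K_N(x,y,\cdot)=\bar K(x,y)\delta_{x+y}$ gives the Marcus--Lushnikov process. As in \cite{fournier}, a \emph{weak solution} of the associated Smoluchowski equation is a measurable family of measures $(f_t)_{t\ge0}$ such that $\int_0^t\iint\bar K\,\dd f_s\dd f_s\dd s<\infty$ and
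\begin{equation}\label{eq:weak}
\langle\varphi,f_t\rangle=\langle\varphi,f_0\rangle+\frac12\int_0^t\!\iint\big(\varphi(x+y)-\varphi(x)-\varphi(y)\big)\bar K(x,y)f_s(\dd x)f_s(\dd y)\,\dd s
\end{equation}
for all $t$ and all bounded measurable $\varphi\ge0$.
\end{example}

\begin{example}[Spatial kernels]\label{ex:spatial}
Let $E=\mathcal S\times(0,\infty)$ with $\mathcal S$ a compact metric space, and let $\bar K((p,x),(p',y))=H(\mathrm{dist}(p,p'))W(x,y)$. Here $H\ge0$ is bounded, and is bounded away from zero near the origin. The position of the merged cluster may be chosen by any rule.
\end{example}

\section{Gelation in the coagulation process}\label{sec:results}

\subsection{Sufficient criteria for gelation}

\begin{assumption}[Lower bound on the kernel]\label{ass:lower}
For each $N$ there is $J_N\in\mathbb N\cup\{\infty\}$ such that every shell $E_j$ with $j<J_N$ is partitioned into at most $\xi(N)$ measurable cells $P$, with
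\[
\sum_{P}\frac1{c_N(P)}\le\phi_N(j)\in(0,\infty),\qquad\text{where } c_N(P)=\inf_{P\times P}\bar K_N>0.
\]
We write $\Sigma_N(J)=\sum_{0\le j<J}(2^j\phi_N(j))^{1/2}$.
\end{assumption}

\begin{thm}\label{thm:suff}
Let Assumption~\ref{ass:lower} hold.
\begin{enumerate}
\item Let the initial state be deterministic and $0<\delta<\mu_N$. Let $1\le J\le J_N$ satisfy $2^{J+2}\xi(N)\le(\mu_N-\delta)N$. Put
\[
t_N=\frac{8\mu_N\Sigma_N(J)^2}{(\mu_N-\delta)^2},\qquad b_N=\max_{j<J}\frac{2^{j+2}(2^j\phi_N(j))^{1/2}}{N\,\Sigma_N(J)} .
\]
Then $\EE[\tau_N(2^J,\delta)]\le t_N$ and $\PP(\tau_N(2^J,\delta)>4t_N)\le e^{-\mu_N/b_N}$.
\item Suppose that $J_N\to\infty$, $\xi(N)=o(N)$ and $\limsup_N\Sigma_N(J_N)<\infty$. If the initial states, possibly random, satisfy $\limsup_N\PP(\mu_N>\mu)>0$ for some $\mu>0$, then stochastic gelation occurs.
\item Suppose that $J_N=\infty$, that $\xi$ and $\phi$ do not depend on $N$, and that $\sum_j(2^j\phi(j))^{1/2}<\infty$. If the initial states are deterministic and $0<\delta<\liminf_N\mu_N$, then there are $\kappa>0$ and $t<\infty$ with $\PP(\tau_N(\kappa N,\delta)\le t)\to1$.
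\end{enumerate}
\end{thm}

\begin{rmq}
The hypothesis in \cite{aim} is that $\sum_{j}2^j\phi_N(j)/f_j^2$ stays bounded, for some summable positive sequence $(f_j)$. By the Cauchy--Schwarz inequality, it implies that of Item 2. For classical kernels, the criterion of \cite{aim} yields clusters of mass $N^b$ with $b<1$.
\end{rmq}

\subsection{Main result: a necessary and sufficient criterion}

\begin{assumption}[Two-sided bounds on the kernel]\label{ass:two}
There are constants $c>0$, $D\ge1$ and $\xi\in\mathbb N$, a sequence with $0<a_j\le a_{j+1}\le Da_j$, and a non-increasing function $k:\mathbb N_0\to(0,\infty)$, such that the following hold for all $N$.
\begin{enumerate}
\item Each shell $E_j$ is partitioned into at most $\xi$ measurable cells $P$, with $\bar K_N\ge c\,2^ja_j$ on $P\times P$.
\item If $m(x)\le m(y)$ and $m(y)\ge1/2$, then $\bar K_N(x,y)\le m(y)\,a_{\ell(x)}\,k(\ell(y)-\ell(x))$.
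\item $\sum_{d\ge0}d\,k(d)<\infty$.
\end{enumerate}
We write $S_J=\sum_{0\le j<J}a_j^{-1/2}$.
\end{assumption}

The argument of $k$ is the logarithm of the ratio of the masses. Thus Item 3 allows $\bar K_N(x,y)$ to grow almost linearly in the larger mass. In Example~\ref{ex:spatial}, the assumption holds whenever it holds for $W$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass:two} hold. Suppose that the initial states are deterministic, with
\[
\sup_N\langle m,\LN_0\rangle<\infty,\qquad \lim_{R\to\infty}\limsup_{N}\langle m\one_{m\ge R},\LN_0\rangle=0,\qquad \mu:=\liminf_N\mu_N>0 .
\]
Then the following are equivalent:
\begin{enumerate}
\item[(a)] stochastic gelation occurs;
\item[(b)] for every $\delta\in(0,\mu)$ there are $\kappa>0$ and $t<\infty$ with $\PP(\tau_N(\kappa N,\delta)\le t)\to1$;
\item[(c)] $\sum_{j\ge0}a_j^{-1/2}<\infty$.
\end{enumerate}
Suppose in addition that the initial cluster masses are bounded uniformly in $N$, and let $\delta\in(0,\mu)$. Whether or not (c) holds, there is $C$ such that, for all large $J$,
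\begin{equation}\label{eq:growth}
\lim_{N\to\infty}\PP\big(C^{-1}S_J^2\le\tau_N(2^J,\delta)\le CS_J^2\big)=1 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:smol}
Let a classical kernel satisfy Assumption~\ref{ass:two}. Let $(f_t)$ be any weak solution with $M=\int xf_0(\dd x)<\infty$ and $\mu=\int_{[1,\infty)}xf_0(\dd x)>0$. Then
\[
\int xf_t(\dd x)=M\ \text{ for all }t\ge0\quad\Longleftrightarrow\quad\sum_{j\ge0}a_j^{-1/2}=\infty .
\]
If $f_0$ has bounded support and $\delta\in(0,\mu)$, then $T_J=\inf\{t:\int_{(0,2^J)}xf_t(\dd x)\le M-\delta\}$ satisfies $T_J\asymp S_J^2$ as $J\to\infty$.
\end{thm}

The loss of mass when the series converges is essentially Fournier's theorem. The converse, and the lower bound on $T_J$, are the new parts.

\begin{cor}\label{cor:classical}
Consider classical kernels, with initial data as in Theorem~\ref{thm:main} or~\ref{thm:smol}.
\begin{enumerate}
\item Suppose that $\bar K(x,y)\asymp(x\wedge y)^\theta(x\vee y)^{1-\theta}A(x\wedge y)$, where $\theta>0$ and $A$ is positive and non-decreasing with $A(2x)\le DA(x)$. Then gelation occurs if and only if
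\[
\int_1^\infty\frac{\dd x}{\sqrt{x\bar K(x,x)}}<\infty .
\]
\item For $\alpha\ge0$, each of the kernels \eqref{eq:test} gels if and only if $\alpha>2$.
\item Suppose that $\bar K(x,y)\asymp(x\wedge y)^\theta(x\vee y)^{1-\theta}$ with $\theta>0$, and that the initial masses are bounded. Then the time needed to carry a mass $\delta\in(0,\mu)$ beyond size $R$ is of order $(\log R)^2$.
\end{enumerate}
\end{cor}

\subsection{Optimality of the assumptions}

\begin{prop}\label{prop:sharp}
Consider the Marcus--Lushnikov process started from $N$ clusters of mass $1$.
\begin{enumerate}
\item Let $\phi$ be any positive sequence with $\sum_j(2^j\phi(j))^{1/2}=\infty$. Let $\bar K=1/\phi(j)$ on $E_j\times E_j$ for each $j$, and $\bar K=0$ elsewhere. Then stochastic gelation does not occur.
\item Let $a_j=(j+2)^2\log^2(j+2)$ and $\bar K(x,y)=y\,a_{\ell(x)}(1+\ell(y)-\ell(x))^{-2}$ for $x\le y$. Then stochastic gelation occurs, although $\sum_ja_j^{-1/2}=\infty$.
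\end{enumerate}
\end{prop}

Item 1 extends the diagonal example in \cite[Proposition 6]{fournier} to arbitrary sequences. By Item 2, for profiles $k(d)\asymp(1+d)^{-\beta}$, the conclusion of Theorem~\ref{thm:main} holds exactly when $\beta>2$.

\begin{rmq}
We do not determine the gelation threshold for $\beta\le2$. Nor do we treat kernels that vanish on the diagonal, for which see \cite{cnv}. Corollary~\ref{cor:classical} gives the scale of the wave conjectured in \cite{hnv}, but not its shape.
\end{rmq}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:suff}}

For Item 1 we drop $N$ from the notation, and write $\Sigma=\Sigma_N(J)$ and $\tau=\tau_N(2^J,\delta)$. Give each initial cluster the \emph{marked mass} $\tilde m=m\one_{m\ge1}$, and add marked masses when clusters merge. Then $\tilde m\le m$, and the total marked mass is always $N\mu$. Put $\gamma_j=(2^j\phi(j))^{1/2}/\Sigma$ for $j<J$, and
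\[
F=\frac1N\sum_{x}\tilde m(x)\sum_{j<\ell(x)\wedge J}\gamma_j\in[0,\mu],
\]
where $x$ runs over the clusters present. The process $F$ is non-decreasing. Let $\hat F\le\mu$ be the sum of those of its jumps that come from a merger within a cell. If the cell lies in $E_j$, the merged cluster lies in $E_{j+1}$. The jump is therefore $\gamma_j(\tilde m(x)+\tilde m(y))/N$, which is at most $b$ and at least $\gamma_j2^{-j}\tilde m(x)\tilde m(y)/N$.

Write $v_P=N^{-1}\sum_{x\in P}\tilde m(x)$. Since $\tilde m<2^{j+1}$ on $E_j$, the drift of $\hat F$ is at least
\[
\frac12\sum_{j<J}\sum_{P\subseteq E_j}\frac{c(P)\gamma_j}{2^j}\Big(v_P-\frac{2^{j+1}}N\Big)_+^2
\ge\frac1{2\Sigma^2}\Big(\sum_{j<J}\sum_{P\subseteq E_j}\Big(v_P-\frac{2^{j+1}}N\Big)_+\Big)^2 .
\]
Here we used the Cauchy--Schwarz inequality and $\sum_{j<J}2^j\phi(j)/\gamma_j=\Sigma^2$. Before time $\tau$ we have $\sum_Pv_P\ge\mu-\delta$, and the subtracted terms add up to at most $2^{J+1}\xi/N\le(\mu-\delta)/2$. The drift is then at least $r=(\mu-\delta)^2/(8\Sigma^2)$. Hence $r\,\EE[t\wedge\tau]\le\mu$ for all $t$, which is the first bound.

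As $1-e^{-z}\ge z/2$ on $[0,1]$, the process $\exp\big((r(t\wedge\tau)/2-\hat F_{t\wedge\tau})/b\big)$ is a supermartingale. Thus $\PP(\tau>t)\le\exp((\mu-rt/2)/b)$, and $t=4\mu/r$ gives the second bound.

For Item 2, take $\delta=\mu/2$, and let $J\le J_N$ be the largest integer with $2^{J+2}\xi(N)\le\mu N/2$. Then $J\to\infty$, and $t_N$ is bounded on $\{\mu_N>\mu\}$. Condition on the initial state, and apply Item 1 and Markov's inequality.

For Item 3, fix $\delta<\mu'<\liminf_N\mu_N$, and take the largest $J$ with $2^{J+2}\xi\le(\mu'-\delta)N$. Then $2^J\asymp N$ and $t_N$ is bounded. Also $b_N\to0$, because $2^j\phi(j)\to0$. \qed

\subsection{Reduction to inequalities for the mass flux}

Let Assumption~\ref{ass:two} hold, and put $c_0=c/(8\xi D)$.

\begin{defn}
A \emph{flux system} is a family $(U_j)_{j\ge0}$ of non-decreasing Lipschitz functions $[0,\infty)\to[0,\infty)$ such that $U_0$ is constant, $u_j:=U_j-U_{j+1}\ge0$, and, for $j\ge2$ and almost every time,
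\begin{equation}\label{eq:flux}
c_0a_{j-1}u_{j-1}^2\le U_j'\le3\sum_{0\le i<j}\ \sum_{l\ge j-2}a_i\,k((l-i-1)_+)\,u_iu_l .
\end{equation}
\end{defn}

Let $\chi_0\equiv1$ and $\chi_j(r)=\min\{1,(2^{1-j}r-1)_+\}$ for $j\ge1$. Define the smoothed tail masses
\[
U_j^{(N)}(t)=\langle m\chi_j(m),\LN_t\rangle .
\]

\begin{lemma}\label{lem:limit}
In the setting of Theorem~\ref{thm:main}, the families $(U^{(N)}_j)_{j\ge0}$ are tight for locally uniform convergence of each coordinate, and every limit in law is almost surely a flux system. In the setting of Theorem~\ref{thm:smol}, the functions $U_j(t)=M-\int x(1-\chi_j(x))f_t(\dd x)$ form a flux system.
\end{lemma}

\begin{proof}
The functions $\omega_j=\chi_j-\chi_{j+1}$ form a partition of unity, and $\omega_j(m(x))>0$ implies $\ell(x)\in\{j-1,j\}$. A merger of masses $r\le r'$ increases $NU^{(N)}_j$ by
\[
\Delta_j=r\big(\chi_j(r+r')-\chi_j(r)\big)+r'\big(\chi_j(r+r')-\chi_j(r')\big)\ge0 .
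\]
We claim that
\begin{equation}\label{eq:Delta}
\Delta_j\le3r(1-\chi_j(r))\one_{r'>2^{j-2}}\quad(j\ge1),\qquad \Delta_j\ge r\,\omega_{j-1}(r)\quad(j\ge2).
\end{equation}
The lower bound follows from $\chi_j(r+r')\ge\chi_j(2r)=\chi_{j-1}(r)$. For the upper bound, note that $\Delta_j=0$ if $r'\le2^{j-2}$, and that the first term of $\Delta_j$ is at most $r(1-\chi_j(r))$. The second term vanishes unless $r'<2^j$. In that case it is at most $2r(1-\chi_j(r))$: use the Lipschitz bound on $\chi_j$ if $r\le2^{j-1}$, and $r'<2r$ otherwise.

The drift of $U_j^{(N)}$ is $N^{-2}\sum_{\{x,y\}}\bar K_N(x,y)\Delta_j$. Let $j\ge2$. Insert into \eqref{eq:Delta} the relations $1-\chi_j=\sum_{i<j}\omega_i$ and $\one_{r'>2^{j-2}}\le\sum_{l\ge j-2}\omega_l(r')$. By Item 2 of Assumption~\ref{ass:two}, the drift is then at most the right side of \eqref{eq:flux}, evaluated at $U^{(N)}$.

For a lower bound, keep only the pairs lying in a common cell of $E_{j-2}$ or $E_{j-1}$. There are at most $2\xi$ such cells, and they cover $\{\omega_{j-1}(m)>0\}$. For these pairs,
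\[
\bar K_N(x,y)\Delta_j\ge\tfrac c2a_{j-2}\;m(x)\omega_{j-1}(m(x))\;m(y)\omega_{j-1}(m(y)).
\]
By the Cauchy--Schwarz inequality, the drift is at least the left side of \eqref{eq:flux} minus $O_j(1/N)$. The error comes from the missing terms with $x=y$.

For every $j\ge1$, the drift is at most $3a_jk(0)\langle m,\LN_0\rangle^2$ and the jumps are at most $3\cdot2^j/N$. So the martingale part tends to zero in $L^2$, locally uniformly in time. This gives tightness, with Lipschitz limits. The time-integrated inequalities pass to the limit, since $k(d)\to0$ and the total mass is bounded.

For weak solutions, apply \eqref{eq:weak} with $\varphi(x)=x(1-\chi_j(x))$. This gives $U_j'=\frac12\iint\bar K\Delta_j\,\dd f_t\dd f_t\ge0$ and $u_j=\int x\omega_j(x)f_t(\dd x)$. The same estimates then apply, with no error term.
\end{proof}

\subsection{An upper bound for flux systems}

\begin{prop}\label{prop:key}
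There are $\eps\in(0,1)$ and $n_1\in\mathbb N$, depending only on $c_0$, $D$ and $k$, such that every flux system satisfies, for all $J\ge0$, $t\ge0$ and $\rho>0$,
\begin{equation}\label{eq:key}
U_J(t)\le\rho t+\max_{0\le j\le J}\Big\{4U_{(j-n_1)_+}(0)-\eps\sqrt\rho\,(S_J-S_j)\Big\}.
\end{equation}
\end{prop}

We first decompose the interaction according to its range. For $L\ge1$ put $\nu_L=k((L-3)_+)-k((L-2)_+)\ge0$, so that $k((d-3)_+)=\sum_{L\ge d}\nu_L$ for $d\ge1$. By Item 3 of Assumption~\ref{ass:two}, $\nu=\sum_LL^2\nu_L$ is finite. Hence $\pi_L=L^2\nu_L/\nu$ is a probability distribution. With $s_L=1-1/(2L)$, define averages over about $L$ levels ahead of and behind level $i$:
\[
V_i^L=\frac1{2L}\sum_{n\ge0}s_L^n\,u_{i+n},\qquad B_i^L=\frac1L\sum_{(i-L)_+\le l<i}a_lu_l .
\]
In \eqref{eq:flux} take $d=(j-i)+(l-j+2)$. If $d\le L$, then $j-i\le L$ and $l-j+2<L$. Since $s_L^n\ge1/2$ for $n\le L$, we obtain
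\begin{equation}\label{eq:flux2}
U_j'\le C_0\sum_L\pi_LB_j^LV_{j-2}^L,\qquad C_0=12\nu .
\end{equation}
From the definition and from summation by parts,
\begin{gather}
s_L^nV_i^L\le V_{i-n}^L\le s_L^nV_i^L+(U_{i-n}-U_i),\label{eq:shift}\\
2LV_i^L=U_i-\frac1{2L}\sum_{n\ge0}s_L^n\,U_{i+n+1}.\label{eq:parts}
\end{gather}
In particular, $V_i^L$ is continuous in time and $0\le2LV_i^L\le U_i$. Put
\[
\lambda_i=\sum_L\pi_LV_i^L,\qquad \Lambda_i=\sum_L\pi_L\,2LV_i^L\in[0,U_i].
\]
The quantity $\Lambda_i$ is the corrector. By \eqref{eq:shift} and $2L(1-s_L^n)\le n$, it satisfies
\begin{equation}\label{eq:Lam}
\Lambda_{i-n}\ge\Lambda_i-n\lambda_i .
\end{equation}

\begin{lemma}\label{lem:touch}
There are $n_0\in\mathbb N$ and $\eps\in(0,1)$, depending only on $c_0$, $D$ and $k$, with the following property. Let $\rho>0$, $j\ge n_0+3$ and $t^*\ge0$. Suppose that the maximum of
\[
\Phi_i(t)=U_i(t)+\eps\Lambda_i(t)-\rho t+\eps\sqrt\rho\,S_i
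\]
over $0\le i\le j$ and $0\le t\le t^*$ is attained at $(j,t^*)$. Then $U_j(t^*)\le2U_{j-n_0}(0)$.
\end{lemma}

\begin{proof}
By dominated convergence, $n^{-1}\sum_L\pi_L\min\{n,2L\}\to0$. Fix $n_0\ge1$ such that
\begin{equation}\label{eq:n0}
\frac{2C_0}{c_0}\sum_L\pi_Lw_L\le\frac{n_0}4,\qquad\text{where } w_L=\min\{n_0,2L\}.
\end{equation}
Put $\eta=2^{-n_0-3}$, and let $\eps<1$ satisfy $\eps(n_0+2)D^{n_0+2}\le\eta$ and $16C_0\eps\le1$. Below, $C'$ denotes constants that depend only on $c_0$, $D$, $k$ and $n_0$, and not on $\eps$. We suppose that
\begin{equation}\label{eq:contra}
U_j(t^*)>2U_{j-n_0}(0),
\end{equation}
which forces $t^*>0$, and reach a contradiction for small $\eps$.

\medskip
\emph{Step 0: normalisation.} Let $H=\lambda_j(t^*)+\sqrt{\rho/a_j}$. Replace $U_i(t)$ by $U_i(t/(a_jH))/H$, $a_i$ by $a_i/a_j$, $\rho$ by $\rho/(a_jH^2)$, and $t^*$ by $a_jHt^*$. This preserves \eqref{eq:flux}, the maximality and \eqref{eq:contra}. Next shift the indices, so that level $j$ is called $0$ and the lowest level is $-j$. With $h=\sqrt\rho$ and $\lambda=\lambda_0(t^*)$, we now have
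\[
a_0=1,\qquad \lambda+h=1,\qquad D^{-n}\le a_{-n}\le1 .
\]
We reverse time. All quantities are regarded as functions of $\sigma=t^*-t\in[0,t^*]$, primes denote derivatives in $\sigma$, and a star denotes the value at $\sigma=0$. Define the non-decreasing, absolutely continuous functions
\[
q_i=U_i^*-U_i,\qquad Y_i^L=\frac1{2L}\sum_{n\ge0}s_L^n\,q_{i+n+1},\qquad Y_i=\sum_L\pi_LY_i^L,
\]
which vanish at $\sigma=0$. By \eqref{eq:parts},
\begin{equation}\label{eq:VY}
2L\big(V_i^L-V_i^{L*}\big)=Y_i^L-q_i,\qquad \Lambda_i-\Lambda_i^*=Y_i-q_i .
\end{equation}
The lower bound in \eqref{eq:flux}, the monotonicity of $(a_i)$ and Jensen's inequality give
\begin{equation}\label{eq:diss}
(Y_i^L)'\ge c_0a_i(V_i^L)^2\qquad(i\ge-n_0).
\end{equation}

\medskip
\emph{Step 1: consequences of maximality.} Combining the maximality with \eqref{eq:Lam} and \eqref{eq:VY}, we get, for $0\le n\le j$ and all $\sigma$,
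\begin{equation}\label{eq:star}
(U_{-n}^*-U_0^*)+\eps Y_{-n}+h^2\sigma\le(1+\eps)q_{-n}+\eps\sum_{i=-n}^{-1}\big(\lambda+ha_i^{-1/2}\big).
\end{equation}
For $n\le n_0+2$ the last term is at most $\eta$. Taking $\sigma=0$ gives
\begin{equation}\label{eq:behind}
U^*_{-n_0-2}-U_0^*\le\eta .
\end{equation}

At $\sigma=0$, \eqref{eq:star} bounds all the partial sums $\sum_{i=-n}^{-1}u_i^*$. As $(a_i)$ is non-decreasing, Abel summation yields
\[
\sum_{i=-n}^{-1}a_iu_i^*\le\eps\sum_{i=-n}^{-1}\big(a_i\lambda+ha_i^{1/2}\big)\le\eps n .
\]
For $i<-n$ we also have $\sum_{l=i}^{-n-1}(u_l-u_l^*)=q_{-n}-q_i\le q_{-n}$. A second Abel summation gives $LB^L_{-n}\le a_{-n}q_{-n}+\eps(n+L)$. So by \eqref{eq:flux2}, for $0\le n\le n_0$,
\begin{equation}\label{eq:gron}
q_{-n}'\le C_0R_n\,q_{-n}+C_0\eps(n+1)\sum_L\pi_LV^L_{-n-2},\qquad R_n:=a_{-n}\sum_L\frac{\pi_L}LV^L_{-n-2}.
\end{equation}

\medskip
\emph{Step 2: there is mass just ahead of level $0$.} For $n=0$, \eqref{eq:star} gives $\eps Y_0+h^2\sigma\le2q_0$. Divide by $\sigma$ and let $\sigma\downarrow0$, using \eqref{eq:diss} on the left and \eqref{eq:gron} on the right. Since $V^{L*}_{-2}\le V_0^{L*}+\eta$ by \eqref{eq:shift} and \eqref{eq:behind}, we find
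\[
\eps c_0\sum_L\pi_L(V_0^{L*})^2+h^2\le2C_0\eps(\lambda+\eta)\le4C_0\eps .
\]
Hence $h\le1/2$, $\lambda\ge1/2$ and $\sum_L\pi_L(V_0^{L*})^2\le4C_0/c_0$. Choose $L_1$, depending only on $c_0$ and $k$, with $(4C_0/c_0)\sum_{L>L_1}\pi_L\le1/16$. By the Cauchy--Schwarz inequality, the terms with $L>L_1$ contribute at most $1/4$ to $\lambda$. Therefore
\begin{equation}\label{eq:ahead}
V_0^{L_2*}\ge1/4\quad\text{for some }L_2\le L_1 .
\end{equation}

\medskip
\emph{Step 3: this mass recedes through $n_0$ levels in bounded time.} By \eqref{eq:ahead}, $U_0^*\ge1/2$. So \eqref{eq:contra} shows that $U_{-n_0}<U_0^*-\eta$ at $\sigma=t^*$. For $1\le n\le n_0$, let $\sigma_n$ be the first $\sigma$ at which $U_{-n}=U_0^*-\eta$, and put $\sigma_0=0$. Then $\sigma_0\le\sigma_1\le\dots\le\sigma_{n_0}\le t^*$, and $q_{-n}(\sigma_n)\ge\eta$ for $n\ge1$. On $[0,\sigma_n]$, \eqref{eq:behind} and \eqref{eq:star} give
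\begin{equation}\label{eq:apriori}
q_{-n}\le2\eta,\qquad U_{-n_0-2}-U_{-n}\le2\eta\le1,\qquad \eps Y_{-n}\le5\eta\le1 .
\end{equation}

By \eqref{eq:shift} and \eqref{eq:ahead}, $V_{-n_0}^{L_2*}\ge2^{-n_0}/4=2\eta$. Write $Y=Y_{-n_0}^{L_2}$. On $[0,\sigma_{n_0}]$, \eqref{eq:VY} then gives $2L_2V^{L_2}_{-n_0}\ge2\eta+Y$. By \eqref{eq:diss},
\[
Y'\ge\frac{c_0D^{-n_0}}{4L_1^2}\,(2\eta+Y)^2 .
\]
Integrating this inequality shows that $\sigma_{n_0}\le C'$.

\medskip
\emph{Step 4: the cost of each level.} Let $1\le n\le n_0$. By the Cauchy--Schwarz inequality, \eqref{eq:diss} and \eqref{eq:apriori},
\[
\int_0^{\sigma_n}\sum_L\pi_LV^L_{-n}\,\dd\sigma\le\Big(\frac{\sigma_nY_{-n}(\sigma_n)}{c_0a_{-n}}\Big)^{1/2}\le C'\eps^{-1/2}.
\]
On this interval $V^L_{-n-2}\le V^L_{-n}+1$, by \eqref{eq:shift} and \eqref{eq:apriori}. Gronwall's lemma applied to \eqref{eq:gron} now gives $\eta\le q_{-n}(\sigma_n)\le C'\eps^{1/2}\exp(C_0\int_0^{\sigma_n}R_n)$. Taking logarithms and summing over $n$,
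\begin{equation}\label{eq:cost}
C_0\sum_{n=1}^{n_0}\int_0^{\sigma_n}R_n\,\dd\sigma\ge\frac{n_0}2\log\frac1\eps-C' .
\end{equation}

\medskip
\emph{Step 5: an upper bound on the total cost.} Let $1\le r\le n_0$ and $\sigma\in[\sigma_{r-1},\sigma_r]$. For $r\le n\le n_0$, \eqref{eq:shift} and \eqref{eq:apriori} give $V^L_{-n-2}\le s_L^{n-r}V^L_{-r}+1$. Since $a_{-n}\le a_{-r}\le1$ and $\sum_{n=r}^{n_0}s_L^{n-r}\le w_L$,
\[
\sum_{n=r}^{n_0}R_n\le n_0+\sum_L\pi_Lw_L\,\frac{a_{-r}V^L_{-r}}L .
\]
By \eqref{eq:VY} and \eqref{eq:apriori}, $1+Y^L_{-r}\le2(1+LV^L_{-r})$. Combining this with \eqref{eq:diss} and the inequality $v^2/(1+Lv)\ge v/L-1/L^2$, we get
\[
\frac{a_{-r}V^L_{-r}}L\le\frac2{c_0}\big(\log(1+Y^L_{-r})\big)'+1 .
\]
Integrating over $[\sigma_{r-1},\sigma_r]$ and summing over $r$ gives
\[
\sum_{n=1}^{n_0}\int_0^{\sigma_n}R_n\,\dd\sigma\le2n_0\sigma_{n_0}+\frac2{c_0}\sum_L\pi_Lw_L\sum_{r=1}^{n_0}\log\frac{1+Y^L_{-r}(\sigma_r)}{1+Y^L_{-r}(\sigma_{r-1})} .
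\]
Since $Y^L_{-r}\ge s_LY^L_{-r+1}\ge\frac12Y^L_{-r+1}$, the inner sum telescopes up to an error of $\log2$ per term. It is therefore at most
\[
n_0+\log\big(1+Y^L_{-n_0}(\sigma_{n_0})\big)\le n_0+\log\frac1\eps+\eps\big(1+Y^L_{-n_0}(\sigma_{n_0})\big).
\]
By \eqref{eq:apriori}, the last term has $\pi$-average at most $2$. Using $w_L\le n_0$ and \eqref{eq:n0}, we conclude that
\[
C_0\sum_{n=1}^{n_0}\int_0^{\sigma_n}R_n\,\dd\sigma\le\frac{n_0}4\log\frac1\eps+C' .
\]
This contradicts \eqref{eq:cost} once $\eps$ is small enough in terms of $c_0$, $D$ and $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $n_0$ and $\eps$ from Lemma~\ref{lem:touch}, and put $n_1=n_0+3$. Let $(j,t^*)$ maximise $\Phi$ over $\{0,\dots,J\}\times[0,t]$. Then $U_j(t^*)\le2U_{(j-n_1)_+}(0)$. This follows from the lemma if $j\ge n_1$, and from the constancy of $U_0$ otherwise. As $0\le\Lambda_i\le U_i$,
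\[
U_J(t)-\rho t+\eps\sqrt\rho\,S_J\le\Phi_J(t)\le\Phi_j(t^*)\le4U_{(j-n_1)_+}(0)+\eps\sqrt\rho\,S_j .\qedhere
\]
\end{proof}

We shall use two consequences of \eqref{eq:key}. Let $\bar U_j$ be bounded numbers with $U_j(0)\le\bar U_j$ for all $j$.
\begin{enumerate}
\item[(I)] If $S_J\to\infty$ and $\bar U_j\to0$, then $U_J(t)\to0$ as $J\to\infty$, for each $t$ and uniformly over such flux systems. Indeed, for fixed $\rho$ the maximum in \eqref{eq:key}, computed with $\bar U$, has upper limit at most $0$. One then lets $\rho\downarrow0$.
\item[(II)] If $\bar U_j=0$ for $j\ge j_0$, then $U_J(t)\le Ct/S_J^2$ for all $J>j_1:=j_0+n_1$, with $C$ independent of $J$, $t$ and the system. Indeed, the choice $\sqrt\rho=4\bar U_0/(\eps(S_J-S_{j_1}))$ makes the maximum non-positive, and $S_J-S_{j_1}\asymp S_J$.
\end{enumerate}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:smol}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
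Assumption~\ref{ass:lower} holds with $\phi(j)=\xi/(c2^ja_j)$, so that $\Sigma_N(J)=\sqrt{\xi/c}\,S_J$. Item 3 of Theorem~\ref{thm:suff} shows that (c) implies (b). Clearly (b) implies (a).

Suppose that (c) fails, and fix $t$ and $\delta>0$. The numbers $\bar U_j=\limsup_NU_j^{(N)}(0)$ are bounded and tend to $0$. By Lemma~\ref{lem:limit} and (I), there is $J$ such that every limit point satisfies $U_J(t)\le\delta/2$. Hence $\PP(U_J^{(N)}(t)\ge\delta)\to0$. If $\psi(N)\ge2^J$, this event contains $\{\tau_N(\psi(N),\delta)\le t\}$. So (a) fails.

The lower bound in \eqref{eq:growth} follows in the same way from (II), with $t$ a small multiple of $S_J^2$. The upper bound is Item 1 of Theorem~\ref{thm:suff}, since $b_N\to0$ for fixed $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smol}]
For the flux system of Lemma~\ref{lem:limit}, $U_J(t)\downarrow M-\int xf_t(\dd x)$ as $J\to\infty$, and $U_J(0)\to0$. Thus (I) gives conservation of mass when the series diverges. Since $M-\int_{(0,2^J)}xf_t(\dd x)\le U_J(t)$, the lower bound on $T_J$ follows from (II).

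For the remaining claims we follow \cite{emp,fournier}. Put $v_j(t)=\int_{E_j}xf_t(\dd x)$. In \eqref{eq:weak} take $\varphi(x)=x\wedge2^j$, whose increment is non-positive and equals $-2^j$ on $E_j\times E_j$. This gives $\int_0^\infty v_j^2\,\dd t\le8\xi M/(ca_j)$, and hence
\[
\Big\|\sum_{j<J}v_j\Big\|_{L^2(0,\infty)}\le(8\xi M/c)^{1/2}S_J\qquad(J\le\infty).
\]
The mass in $(0,1)$ is non-increasing, by \eqref{eq:weak} with $\varphi(x)=x\one_{x<1}$. So $\sum_{j<J}v_j\ge\mu-\delta$ before time $T_J$, which gives the upper bound on $T_J$. If mass is conserved, then $\sum_jv_j\ge\mu$ at all times, which forces $S_\infty=\infty$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:classical}}

In each case Assumption~\ref{ass:two} holds with $\xi=1$. For Item 1, take $a_j=A(2^j)$ and $k(d)=C2^{-\theta d}$. The series $\sum_ja_j^{-1/2}$ is then comparable to the stated integral.

For Item 2, take $a_j=(1+j)^\alpha$ and $k(d)=C2^{-d/4}$. For the second kernel we use that $\log(e+y)\le C(1+\ell(x))(1+\ell(y)-\ell(x))$ when $x\le y$.

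For Item 3, take $a_j=1$ and $k(d)=C2^{-\theta d}$, so that $S_J=J$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

For Item 1, all masses are powers of $2$. As in Lemma~\ref{lem:limit}, the limit points of $(U_j^{(N)})$ satisfy $U_0\equiv1$, $U_{j+1}(0)=0$ and $U_{j+1}'=u_j^2/(2^j\phi(j))$. Fix $t$ and $\rho>0$, and put $\Psi_j=\max_{s\le t}(U_j(s)-\rho s)$. If $\Psi_{j+1}>0$, this maximum is attained at some $s>0$, and there $u_j(s)^2\ge\rho2^j\phi(j)$. Hence
\[
\Psi_{j+1}\le\big(\Psi_j-(\rho2^j\phi(j))^{1/2}\big)_+ .
\]
So $\Psi_J=0$, and thus $U_J(t)\le\rho t$, for all large $J$. We conclude as in the proof of Theorem~\ref{thm:main}.

For Item 2, group the levels into blocks $I_n=\{j:2^n\le j+2<2^{n+1}\}$, $n\ge1$. Put $\gamma_j=2^{-n}n^{-3/2}$ for $j\in I_n$. The process $F=\langle m\sum_{j<\ell}\gamma_j,\LN\rangle$ is non-decreasing and at most $3$. Suppose that masses $x\le y$ merge, with levels in $I_n$ that differ by $d$. The level of $x$ rises by at least $\max\{d,1\}$, so $NF$ increases by at least $x(1+d)2^{-n-1}n^{-3/2}$. Multiplied by $\bar K(x,y)$, this is at least $c_1xy\,2^nn^{1/2}/(1+d)$, with $c_1>0$ an absolute constant.

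For each $0\le r\le n$, split $I_n$ into $2^{n-r}$ intervals of length $2^r$. Then
\[
\frac2{1+d}\ge\sum_{r=0}^n2^{-r}\,\one\{\ell(x)\text{ and }\ell(y)\text{ lie in the same interval of length }2^r\}.
\]
Let $z_n$ be the normalised mass of the clusters with level in $I_n$. Apply the Cauchy--Schwarz inequality for each $r$, and then over $n\le J$. The drift of $F$ is at least
\[
\frac{c_1}4\sum_{n\le J}n^{3/2}z_n^2-O_J(1/N)\ge\frac{c_1}{12}\Big(\sum_{n\le J}z_n\Big)^2-O_J(1/N).
\]
Before time $\tau_N(2^J,1/2)$ the last sum is at least $1/2$. Therefore $\EE[\tau_N(2^J,1/2)]\le C$ for all $N\ge N(J)$, with $C$ independent of $J$. Letting $J$ grow slowly with $N$ and using Markov's inequality gives stochastic gelation. \qed

\end{document}
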